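# Fusion and distribution of mass in dromion collisions of the (2+1) dimensional generalized nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the outcome of the collision of an $M\times N$ array of dromions in the generalized nonlinear Schrödinger (NLS) equation of Fokas, which contains the Davey–Stewartson I and III equations. For the sign $\lambda=-1$, generic heavy dromions fuse into $\min(M,N)$ dromions. Up to an exponentially small error, and for all phases, the final masses are the Robinson–Schensted–Knuth (RSK) shape of the matrix of initial masses. For $\lambda=+1$ and random phases, the outcome is governed by a minimal cost path problem. For both signs we classify the elastic collisions and find an invariant statistical law that replaces equipartition. Random heavy dromions lead to the Laguerre ensemble and the Tracy–Widom distribution.

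---

Dromions are the exponentially localized solutions of (2+1) dimensional integrable equations discovered by Boiti et al. [1]. They sit at the crossings of tracks laid down by the boundary data. Unlike one dimensional solitons, they exchange mass $\iint|q|^2$, also called energy, when they collide.

Fokas and Santini [2,3] and Gilson and Nimmo [4] constructed the general $M\times N$ solution of the Davey–Stewartson I equation and expressed its asymptotics through determinants of an amplitude matrix. Fusion, fission and elastic scattering were exhibited for particular choices of that matrix [5,6]; see the review [7]. Dromions of the generalized equation of Fokas [8] were obtained in [9], and Nizhnik [10] gives a recent account of the inverse scattering method. Senthil Kumar and Radha [11] have now examined variable separated solutions with a single row of dromions. They report an apparent reflection or "firewall", an uneven and ordered sharing of energy, and a dependence of each amplitude on the neighbouring ones.

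These works express the initial and final states through auxiliary parameters. We ask what comes out when the incoming dromions themselves are prescribed. Our main result, Theorem 1, is that fusion is the generic outcome for heavy dromions when $\lambda=-1$, and that the final masses follow a combinatorial rule. To our knowledge this rule is new, as are the general classification in Theorem 2 and the collision invariance in Theorem 3.

The proofs use a lattice of $2\times2$ matrices of the kind known from the discrete three wave system [12]. Estimating minors and singular values by heaviest path families in a planar network is an idea used by Alekseev, Podkopaeva and Szenes [13].

Section 1 recalls the determinant solutions, with a short verification. Section 2 constructs the solution with prescribed incoming dromions. Section 3 derives the collision laws, and Section 4 concludes.

## 1. The generalized NLS equation and its determinant solutions

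Put $A=\beta-\alpha$ and $B=\beta+\alpha$, and assume $AB\ne0$. The equation of [8,11] is

$$
iq_t+A(q_{\xi\xi}-2\lambda Uq)+B(q_{\eta\eta}-2\lambda Vq)=0,\qquad \lambda=\pm1, \tag{1}
$$

$$
U=u_2(\xi,t)+\int_{-\infty}^{\eta}|q|^2_\xi\,d\eta',\qquad V=u_1(\eta,t)+\int_{-\infty}^{\xi}|q|^2_\eta\,d\xi' .
$$

One computation gives both the boundaries and the solutions.

**Lemma 1.** *Let a row vector $x$, decaying as $\xi\to-\infty$, solve $x_t=iA(x_{\xi\xi}-2\lambda ux)$ with $u$ real. Put $F=\int_{-\infty}^\xi x^\dagger x$. Suppose that $dh=h\,dF\,h$ and $dw=h\,dF\,w$ for $d=\partial_\xi,\partial_t$. Then, with $\mu=xhx^\dagger$, the function $\varphi=xw$ solves*
$$\varphi_t=iA\big(\varphi_{\xi\xi}-2(\lambda u+\mu_\xi)\varphi\big).$$

*Proof.* We have $F_t=iA(x^\dagger x_\xi-x_\xi^\dagger x)$ and $\varphi_\xi=x_\xi w+\mu\varphi$. Hence

$$
\varphi_{\xi\xi}=x_{\xi\xi}w+(x_\xi hx^\dagger+\mu_\xi)\varphi+\mu\varphi_\xi,
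$$
$$
\varphi_t/(iA)=x_{\xi\xi}w-(2\lambda u+xhx_\xi^\dagger+\mu^2)\varphi+\mu\varphi_\xi .
$$

Subtract and use $\mu_\xi=x_\xi hx^\dagger+xhx_\xi^\dagger+\mu^2$. ∎

Choose $p_1,\dots,p_M$ with positive real parts such that the velocities $v_j=2A\,\mathrm{Im}\,p_j$ satisfy $v_1>\dots>v_M$. Let $\psi$ be the row with entries $\psi_j=\exp(p_j\xi+iAp_j^2t+d_j)$, where the $d_j$ are constants. Set

$$
\Theta=I+\int_{-\infty}^\xi\psi^\dagger\psi,\qquad x=\psi\Theta^{-1},\qquad u_2=-\lambda(\log\det\Theta)_{\xi\xi}.
$$

Apply Lemma 1 to $\psi$ with $u=0$, $h=-\Theta^{-1}$ and $w=\Theta^{-1}$. It gives $x_t=iA(x_{\xi\xi}-2\lambda u_2x)$. Also $F=\int_{-\infty}^\xi x^\dagger x=I-\Theta^{-1}$, so $0\le F\le I$. Thus $u_2$ is an $M$-soliton boundary. In the same way, with $B$ in place of $A$, we construct an $N$-soliton boundary $u_1$, a column $y(\eta,t)$, and $G=\int_{-\infty}^\eta yy^\dagger$.

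Let $\rho$ be a complex $M\times N$ matrix, with $\|\rho\|<1$ if $\lambda=+1$. Define

$$
R=\begin{pmatrix}0&\rho\\ \lambda\rho^\dagger&0\end{pmatrix},\qquad \Gamma=\begin{pmatrix}F&0\\0&G\end{pmatrix},\qquad H=R(I-\Gamma R)^{-1},
$$

$$
\tau=\det(I-\Gamma R)=\det(I-\lambda F\rho G\rho^\dagger)>0,\qquad q=xH_{12}\,y. \tag{2}
$$

Then $dH=H\,d\Gamma\,H$, $d\log\tau=-\mathrm{tr}(H\,d\Gamma)$ and $H_{21}=\lambda H_{12}^\dagger$. These give $(\log\tau)_\xi=-xH_{11}x^\dagger$ and

$$
|q|^2=-\lambda(\log\tau)_{\xi\eta},\qquad \int_{-\infty}^\xi\!\int_{-\infty}^\eta|q|^2=-\lambda\log\tau . \tag{3}
$$

In particular $U=u_2-\lambda(\log\tau)_{\xi\xi}$ and $V=u_1-\lambda(\log\tau)_{\eta\eta}$.

By Lemma 1 with $h=H_{11}$ and $w=H_{12}y$, the terms of $q_t$ containing $x_t$ and $F_t$ add up to $iA(q_{\xi\xi}-2\lambda Uq)$. By transposition, the remaining terms add up to $iB(q_{\eta\eta}-2\lambda Vq)$. So (2) solves (1).

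When $\rho$ has rank one, $|q|^2$ has the variable separated form used in [11]. For example, $M=N=1$ corresponds to $\phi_1=-1/F$ and $\phi_2=\lambda|\rho|^2G$ in the notation of that paper.

## 2. Construction of a collision from its incoming dromions

Write $[j]=\{1,\dots,j\}$, $D=M+N$ and $n=\min(M,N)$. For a submatrix $\rho_{JK}$ put

$$
Q(J,K)=-\lambda\log\det(I-\lambda\rho_{JK}\rho_{JK}^\dagger).
$$

### Asymptotic analysis

Let $\Lambda=\mathrm{diag}(\psi_j)$, and let $C$ be the positive definite matrix with entries $1/(\bar p_j+p_l)$. Then

$$
\Theta=\Lambda^\dagger(C+|\Lambda|^{-2})\Lambda,\qquad x=(1,\dots,1)(C+|\Lambda|^{-2})^{-1}(\Lambda^\dagger)^{-1}.
$$

Let $t\to-\infty$ with $\xi-v_jt$ bounded. Then $\psi_l\to\infty$ for $l<j$ and $\psi_l\to0$ for $l>j$. The matrix $(C+|\Lambda|^{-2})^{-1}$ stays bounded, and its rows and columns with index $l>j$ are $O(|\psi_l|^2)$. Block inversion gives, up to $o(1)$,

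$$
F=\mathrm{diag}(1,\dots,1,f_1,0,\dots,0),\quad f_1=\frac{\sigma|\psi_j|^2}{1+\sigma|\psi_j|^2},\quad x_l=\delta_{lj}\frac{\mathrm{const}\cdot\psi_j}{1+\sigma|\psi_j|^2}.
$$

Here $\sigma>0$ is the ratio of the leading minors of $C$ of orders $j$ and $j-1$. Between the tracks, $F$ tends to a coordinate projection. The same holds for $G$ and $y$ near the $k$-th track, with a function $f_2$.

Evaluate $H$ and $\tau$ at $f_1=f_2=0$. Call the value of $\tau$ there $\tau_0$, and write the block of $H$ on the two coordinates $j,k$ as
$$h_0=\begin{pmatrix}-a_0&\zeta\\ \lambda\bar\zeta&-b_0\end{pmatrix}.$$
The numbers $a_0$, $b_0$ and $\zeta-\rho_{jk}$ depend only on the entries of $\rho_{[j][k]}$ other than $\rho_{jk}$. For general $f_1,f_2$ the block equals $h_0(I-\mathrm{diag}(f_1,f_2)h_0)^{-1}$. So near the crossing $(j,k)$, up to $o(1)$,

$$
\frac{\tau}{\tau_0}=(1+a_0f_1)(1+b_0f_2)-\lambda|\zeta|^2f_1f_2,\qquad q=\frac{\zeta x_jy_k}{\tau/\tau_0}.
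$$

Positivity of $\tau$ gives $a_0,b_0>-1$. The functions $X=\sqrt{1+a_0}\,x_j/(1+a_0f_1)$ and $Y=\sqrt{1+b_0}\,y_k/(1+b_0f_2)$ are sech pulses of unit norm. In terms of them, $q$ is the one-dromion solution

$$
q=\frac{z_{jk}XY}{1-\lambda|z_{jk}|^2\int_{-\infty}^\xi|X|^2\int_{-\infty}^\eta|Y|^2},\qquad z_{jk}=\frac{\zeta}{\sqrt{(1+a_0)(1+b_0)}}. \tag{4}
$$

We call $\theta_{jk}=\arg z_{jk}$ its phase. By (3), its mass is

$$
m_{jk}=-\lambda\log(1-\lambda|z_{jk}|^2)=\Delta_j\Delta_k\,Q([j],[k]), \tag{5}
$$

where $\Delta$ denotes the backward difference. These masses add up to the total mass $Q([M],[N])$.

As $t\to+\infty$ the order of the tracks is reversed. The same formulas then hold for the matrix $\rho^+$ obtained by reversing the rows and the columns of $\rho$. We index outgoing dromions by their position $(a,b)$, counted from the lower left. Their masses are

$$
m^+_{ab}=\Delta_a\Delta_bQ^+(a,b),\qquad Q^+(a,b)=Q(J_a,K_b), \tag{6}
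$$

where $J_a$ consists of the last $a$ elements of $[M]$ and $K_b$ of the last $b$ elements of $[N]$.

### A network representation

Consider the grid of sites $(j,k)$, with $j$ numbering the vertical lines and $k$ the horizontal lines. Direct all edges upward or leftward. Given numbers $z_{jk}$ with $1-\lambda|z_{jk}|^2>0$, put

$$
c_{jk}=(1-\lambda|z_{jk}|^2)^{1/2}=e^{-\lambda m_{jk}/2}.
$$

At each site, a path receives the factor $c$ if it goes straight, $z$ if it turns from upward to leftward, and $-\lambda\bar z$ if it turns from leftward to upward.

**Lemma 2.** *There is exactly one $\rho$ with incoming amplitudes $z_{jk}$. Its entry $\rho_{jk}$ is the sum of the weights of all paths from the bottom of the vertical line $j$ to the left end of the horizontal line $k$.*

*Proof.* Define $\rho$ by these sums. The matrix $S$ of all path sums, from the $D$ entrances to the $D$ exits, is a product of the local matrices
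$$\begin{pmatrix}c&z\\-\lambda\bar z&c\end{pmatrix}.$$
Each of them has determinant 1 and preserves the Hermitian form $\mathrm{diag}(1,\lambda)$. Hence the bottom-to-top block $S_{11}$ satisfies $S_{11}S_{11}^\dagger=I-\lambda\rho\rho^\dagger$.

This block is triangular with diagonal entries $\prod_kc_{jk}$. So $I-\lambda\rho\rho^\dagger$ is positive definite, with determinant $\prod c_{jk}^2$. The same argument applies to each subgrid $[j]\times[k]$. By (5), the incoming amplitudes therefore have the required moduli.

Next,

$$
\rho_{jk}=z_{jk}\prod_{k'<k}c_{jk'}\prod_{j'<j}c_{j'k}+\big(\text{a function of the other sites of }[j]\times[k]\big). \tag{7}
$$

Vary $z_{jk}$ alone. Then $\zeta$ is a positive multiple of $z_{jk}$ plus a constant. The constant is zero, because the mass vanishes at $z_{jk}=0$. So the phases are also the required ones.

Finally, (4) determines $\rho_{jk}$ from $z_{jk}$ and the other entries of $\rho_{[j][k]}$. This gives uniqueness by induction. ∎

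A *configuration* is a set of edges that has, at every site, as many incoming as outgoing members. It decomposes into edge-disjoint paths. By the Cauchy–Binet formula, a minor of $S$ is the sum of the weights of the configurations with the prescribed entrances and exits. Up to a constant sign, the weight is the product of the factors above over the sites used once. A site used twice contributes the local determinant 1.

Let $P$ be the set of sites used once, and let $P_0\subset P$ be those crossed straight. Write $m(P)$ for the total incoming mass on $P$. Then

$$
|\text{weight}|^2=\prod_{P\setminus P_0}(1-e^{-m_{jk}})\times\begin{cases}e^{m(P)},&\lambda=-1,\\ e^{-m(P_0)},&\lambda=+1.\end{cases} \tag{8}
$$

Fewer than $2^D$ paths start at the bottom. So there are at most $2^{rD}$ configurations made of at most $r$ such paths.

## 3. Laws of dromion collisions

### (a) Fusion of heavy dromions

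Assume that all $m_{jk}>0$. Call a set of sites an *$r$-set* if it is covered by $r$ directed paths. For $1\le r\le n$ put

$$
W_r=\max\{m(P):P\text{ is an }r\text{-set}\},\qquad \kappa_r=W_r-W_{r-1},\qquad W_0=0 .
$$

Thus $W_1$ is the last passage time through the mass matrix, and $W_n$ is the total mass. By Greene's theorem [14], $\kappa_1\ge\dots\ge\kappa_n$ is the RSK shape of the matrix, read in the direction of the paths.

Let $g$ be the least difference, over $1\le r\le n$, between the masses of the heaviest and the second heaviest $r$-set. This gap is positive outside finitely many hyperplanes, and it is multiplied by $L$ when all masses are. Deleting one site from the whole grid shows that $g\le\min m_{jk}$.

For $\lambda=+1$ we need a different quantity. Let $\mathcal T(a,b)$ be the least value of $m(P_0)$ over configurations that enter at the bottom of the lines $J_a$ and do not leave through the left ends of the lines $K_b$.

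Finally, put $\varepsilon=-\sum_{j,k}\log(1-e^{-m_{jk}})$, and let $\langle\cdot\rangle$ denote the average over independent uniform phases.

**Theorem 1.**

1. *Let $\lambda=-1$ and $g\ge2(nD+2)\log2$. Then for all incoming phases and all $a,b$,*
$$
\big|m^+_{ab}-\delta_{ab}\,\kappa_a\big|\le2^{nD+5}e^{-g/2}.
$$
2. *Let $\lambda=-1$ and $r=\min(a,b)$. For all positive masses,*
$$
\big\langle|Q^+(a,b)-W_r|\big\rangle\le2(rD+1)\log2+\varepsilon .
$$
3. *Let $\lambda=+1$. For all positive masses,*
$$
\big\langle|Q^+(a,b)-\mathcal T(a,b)|\big\rangle\le2(aD+1)\log2+\varepsilon .
$$

For example, take $M=N=2$ and $\lambda=-1$. The two surviving dromions have masses

$$
\kappa_1=m_{12}+m_{21}+\max(m_{11},m_{22}),\qquad \kappa_2=\min(m_{11},m_{22}).
$$

The proof needs a version of a standard fact about lattice paths.

**Lemma 3.** *For $r\le n$, every $r$-set lies in a union of $r$ site-disjoint paths from the bottom of $J_r$ to the left ends of $K_r$. If $P$ is such a union, then exactly one configuration of at most $r$ bottom-to-left paths has $P$ as its set of sites used once.*

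*Proof.* Put $\nu=M+1-j$, and give the site $(j,k)$ the level $\ell=\nu+k-1$. The largest value of $\nu$ on level $\ell$ is $\nu_*=\min(\ell,M)$.

Extend the $r$ covering paths through all levels. Each becomes a function $\nu(\ell)$ with increments 0 or 1. This property survives when the functions are sorted pointwise into $\nu_1\le\dots\le\nu_r$. The levels $r\le\ell\le D-r$ have at least $r$ sites each. On them define

$$
\nu_s'=\max_{p\le s}(\nu_p+s-p),\qquad \nu_s''=\min(\nu_s',\ \nu_*-r+s).
$$

The $\nu''_s$ have increments 0 or 1, increase strictly with $s$, and stay in the grid.

They also cover the original sites. If the maximum defining $\nu'_s$ is attained at $p$, then $\nu'_p,\dots,\nu'_s$ are consecutive integers starting at $\nu_p$, and so they include $\nu_s$. If $\nu''_s<\nu'_s\le\nu_*$, then $\nu''_s,\dots,\nu''_r$ are consecutive integers ending at $\nu_*$, and so they include $\nu'_s$.

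The new paths fill the levels $r$ and $D-r$. Prolong them vertically below the first of these levels and horizontally beyond the second. They then fill both corner triangles and have the required endpoints.

For uniqueness, $P$ has $r$ sites on each middle level. The configuration therefore has exactly $r$ paths, and their order determines them on these levels. Every site of the corner triangles is used once, which forces the vertical and horizontal prolongations. ∎

*Proof of Theorem 1.*

**Part 1.** Put $r=\min(a,b)$. By (6), $e^{Q^+(a,b)}$ is the squared norm of the vector of all minors of $\rho_{J_aK_b}$, including the empty minor 1. This vector is a sum of at most $2^{rD}$ terms, one for each configuration. In each configuration, $P$ is an $r$-set.

The masses are positive, so by Lemma 3 the heaviest $r$-set is the set $P$ of exactly one of these configurations. By (8) and $g\le\min m_{jk}$, the modulus of its weight lies between $e^{W_r/2}(1-rDe^{-g})$ and $e^{W_r/2}$. Every other weight has modulus at most $e^{(W_r-g)/2}$. The triangle inequality gives

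$$
\big|e^{(Q^+(a,b)-W_r)/2}-1\big|\le2^{nD+1}e^{-g/2}\le\tfrac12 .
$$

Hence $|Q^+(a,b)-W_r|\le2^{nD+3}e^{-g/2}$. Since $\Delta_a\Delta_bW_{\min(a,b)}=\delta_{ab}\kappa_a$, the claim follows from (6).

**Part 2.** The weight of a configuration depends on the phases through $\exp(i\sum\chi_{jk}\theta_{jk})$. Here $\chi_{jk}$ is the occupation number of the edge to the left of $(j,k)$ minus that of the edge to its right.

No path enters from the right. So $\chi$ is an invertible linear image of the vector of horizontal occupation numbers. That vector has entries 0 and 1, and together with the entrances it determines the configuration. Within one minor, therefore, different configurations have different exponents $\chi$. Each exponent is a vertex of the convex hull of all of them, since it is the image of a vertex of a cube.

Two consequences follow. By orthogonality,
$$\langle|\text{minor}|^2\rangle=\sum|\text{weight}|^2 .$$
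Also, for every configuration in the minor,
$$\langle\log|\text{minor}|\rangle\ge\log|\text{weight}| .$$
This is the classical lower bound for the Mahler measure. To see it, choose an integer vector $\omega$ for which $\omega\cdot\chi$ is maximal only at the given vertex. Replace $\theta$ by $\theta+s\omega$, and apply Jensen's formula in $e^{is}$.

Put $\mathcal Y=Q^+(a,b)-W_r$. By (8), all squared weights are at most $e^{W_r}$. By Lemma 3, one of them is at least $e^{W_r-\varepsilon}$. Thus $\langle e^{\mathcal Y}\rangle\le2^{rD}$ and $\langle\mathcal Y\rangle\ge-\varepsilon$. By concavity of the logarithm,

$$
\langle|\mathcal Y|\rangle=2\langle\max(\mathcal Y,0)\rangle-\langle\mathcal Y\rangle\le2\log\langle1+e^{\mathcal Y}\rangle+\varepsilon\le2(rD+1)\log2+\varepsilon .
$$

**Part 3.** Now $S$ is unitary. Let $S'$ be its submatrix with entrances $J_a$ and all exits other than $K_b$. Then
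$$e^{-Q^+(a,b)}=\det(I-\rho_{J_aK_b}\rho_{J_aK_b}^\dagger)=\det(S'S'^\dagger),$$
which is the sum of the squared moduli of the maximal minors of $S'$. There are at most $2^{aD}$ configurations. By (8), the largest squared weight lies between $e^{-\mathcal T-\varepsilon}$ and $e^{-\mathcal T}$. The argument of Part 2 applies to $\mathcal Y=\mathcal T-Q^+$. ∎

### (b) Dependence on the boundaries

Formula (2) solves (1) for other real boundaries as well, provided $x$ and $y$ are orthonormal systems of decaying solutions of the linear equations. Suppose that the boundaries mix their bound states. By this we mean that the outgoing limits of $F$ and $G$ are coordinate projections in different orthonormal bases. Then $\rho^+$ is replaced by $\Omega_1\rho^+\Omega_2$, with fixed unitary matrices $\Omega_1,\Omega_2$.

*If $\lambda=-1$ and the leading principal minors of $\Omega_1$ and $\Omega_2$ are nonzero, then $m^+_{ab}=\delta_{ab}\kappa_a+O(1)$ as $g\to\infty$.*

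Indeed, by the proof of Part 1, the leading $r\times r$ minor of $\rho^+$ has modulus $e^{W_r/2}(1+o(1))$. All other minors of order at most $r$ are $o(e^{W_r/2})$. By the Cauchy–Binet formula, all minors of $\Omega_1\rho^+\Omega_2$ of order at most $r$ are $O(e^{W_r/2})$, and the leading one of order $r$ has exactly this size. So $Q^+(a,b)=W_{\min(a,b)}+O(1)$.

### (c) Elastic collisions and the direction of mass transfer

Let $\hat m_{jk}=m^+_{M+1-j,\,N+1-k}$ be the final mass of the dromion that came in at $(j,k)$. Zero masses are now allowed. We call the collision *elastic* if $\hat m=m$.

**Theorem 2.** *For either sign of $\lambda$ and every $j_0$,*

$$
-\lambda\sum_{j>j_0}\sum_k(\hat m_{jk}-m_{jk})\ge0, \tag{9}
$$

*and the same holds with the roles of $j$ and $k$ exchanged. The following are equivalent:*

1. *The collision is elastic.*
2. *Every track carries the same total mass before and after the collision.*
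3. *Both $\rho\rho^\dagger$ and $\rho^\dagger\rho$ are diagonal.*

*Proof.* Split the positive definite matrix $\Sigma=I-\lambda\rho\rho^\dagger$ into blocks after the index $j_0$. By (5) and (6), the left side of (9) equals
$$\log\frac{\det\Sigma_{11}\det\Sigma_{22}}{\det\Sigma}.$$
By Fischer's inequality this is nonnegative, and it vanishes exactly when $\Sigma_{12}=0$. The other family of tracks is treated with $I-\lambda\rho^\dagger\rho$. This proves (9) and the equivalence of 2 and 3. Clearly 1 implies 2.

Assume 3. Then $I-R^2$ is diagonal, and $(I+R)^{-1}=(I-R)(I-R^2)^{-1}$. The principal minors of $I+R$ and of $I-R$ on the index set $J\sqcup K$ both equal $e^{-\lambda Q(J,K)}$. By Jacobi's identity for complementary minors,
$$Q([j],[k])-Q([j]^c,[k]^c)$$
is a function of $j$ plus a function of $k$. Applying $\Delta_j\Delta_k$ gives $m_{jk}=\hat m_{jk}$. ∎

Under condition 3, the identity $(\rho\rho^\dagger)\rho=\rho(\rho^\dagger\rho)$ shows that $\rho_{jk}=0$ unless row $j$ and column $k$ have equal norms. So, up to permutations, the elastic matrices are the direct sums of scalar multiples of unitary matrices and a zero block.

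Elastic collisions show that a gap is needed in Part 1 of Theorem 1. Take $\lambda=-1$ and $z_{11}=z_{12}=z_{21}=-z_{22}=s>0$. All four masses then equal the same number $m$, and $g=0$. Lemma 2 gives
$$\rho=s\begin{pmatrix}1&c\\c&-1\end{pmatrix},\qquad c^2=1+s^2,$$
so the collision is elastic. With random phases and large $m$, Part 2 shows that the same four masses fuse into two, of masses $3m+O(1)$ and $m+O(1)$ in the mean.

### (d) Apparent reflection and ordered amplitudes

For a single row of dromions, $N=1$, Eq. (5) reads

$$
e^{-\lambda(m_1+\dots+m_j)}=1-\lambda(|\rho_1|^2+\dots+|\rho_j|^2).
$$

The pattern of masses, read from left to right, is restored after the collision exactly when $|\rho_j|=|\rho_{M+1-j}|$ for all $j$. The dromions then appear to bounce, although their tracks cross and only mass is exchanged.

Equal inputs $|\rho_j|=s$ give

$$
m_j=-\lambda\log\frac{1-\lambda js^2}{1-\lambda(j-1)s^2}.
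$$

This sequence decreases for $\lambda=-1$ and increases for $\lambda=+1$. These are the counterparts, for soliton boundaries, of the firewall and the ordered amplitudes seen in [11].

### (e) Uneven distribution of mass

In [11] the uneven sharing of energy is compared with the Fermi–Pasta–Ulam problem. The next result gives an exact equilibrium distribution.

**Theorem 3.** *Fix $\gamma>-1$. Let the incoming phases be uniform and the incoming masses exponentially distributed, all independently, with means*

$$
\mathbb E\,m_{jk}=\begin{cases}(\gamma+j+k-1)^{-1},&\lambda=-1,\\ (\gamma+D+1-j-k)^{-1},&\lambda=+1.\end{cases}
$$

*Then the outgoing masses and phases, indexed by position, have the same joint law.*

*In contrast, if a random collision has the same finite mean mass at every incoming and outgoing position, then it is almost surely elastic.*

*Proof.* By (7), the change of variables $z\mapsto\rho$ is triangular, with real Jacobian $\prod c_{jk}^{2(D-j-k)}$. Also $d^2z=\tfrac12e^{-\lambda m}\,dm\,d\theta$. Hence Lebesgue measure is

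$$
d\rho=\prod_{j,k}\tfrac12\,e^{-\lambda(D+1-j-k)m_{jk}}\,dm_{jk}\,d\theta_{jk}.
$$

Since $\det(I-\lambda\rho\rho^\dagger)=e^{-\lambda\sum m_{jk}}$, the stated law is proportional to

$$
\det(I+\rho\rho^\dagger)^{-D-\gamma}\,d\rho\quad(\lambda=-1),\qquad \det(I-\rho\rho^\dagger)^{\gamma}\,d\rho\quad(\lambda=+1).
$$

Both measures are invariant under $\rho\mapsto\rho^+$, which proves the first claim.

If all mean masses are equal, the nonnegative quantities in (9) have mean zero. They therefore vanish almost surely, and Theorem 2 applies. ∎

These two densities are Hua's matrix measures. Factorizations of such measures into independent variables are known; see Neretin [15]. What is added here is that the independent variables are the masses and phases of individual dromions.

### (f) Collisions of random heavy dromions

We use two known results on a matrix $w$ of independent exponential variables of mean one.

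- Its shape $(\kappa_1,\dots,\kappa_n)$ is distributed as the ordered nonzero eigenvalues of $\mathsf G\mathsf G^\dagger$, where $\mathsf G$ is a standard complex Gaussian $M\times N$ matrix [16,17]. This is the Laguerre unitary ensemble.
- For $M=N\to\infty$, the variable $(W_1-4N)/(2^{4/3}N^{1/3})$ converges in law to the GUE Tracy–Widom distribution [16].

**Corollary.** *Let $\lambda=-1$ and $m_{jk}=Lw_{jk}$.*

1. *For fixed $M,N$ and arbitrary phases, as $L\to\infty$, the off-diagonal masses $m^+_{ab}$ tend to zero almost surely. The vector $(m^+_{aa}/L)_{a\le n}$ converges in law to the Laguerre unitary ensemble.*
2. *Let $M=N\to\infty$ and $L/N^{5/6}\to\infty$, with uniform phases independent of each other and of $w$. Then $(m^+_{11}/L-4N)/(2^{4/3}N^{1/3})$ converges in law to the GUE Tracy–Widom distribution.*

*Proof.* The gap of $w$ is almost surely positive, so the first claim follows from Part 1 of Theorem 1.

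For the second, note that $m^+_{11}=Q^+(1,1)$ and
$$
\mathbb E\,\varepsilon\le\frac{N^2}{L}\int_0^\infty-\log(1-e^{-s})\,ds=\frac{\pi^2N^2}{6L}.
$$
Part 2 then gives $\mathbb E\,|m^+_{11}-LW_1(w)|=O(N+N^2/L)=o(LN^{1/3})$. ∎

## 4. Conclusion

We have expressed the $M\times N$ dromion solution of the generalized NLS equation directly through the masses and phases of its incoming dromions. For $\lambda=-1$, generic heavy dromions fuse onto the diagonal of the array, with masses given by the RSK shape. For $\lambda=+1$ and random phases, a minimal cost problem takes the place of this rule. For both signs, the elastic collisions are those whose amplitude matrix has orthogonal rows and orthogonal columns, and an explicit uneven distribution of mass is preserved. None of these laws depends on $\alpha$, $\beta$ or the widths of the tracks.

The results concern exact multi-dromion solutions with distinct track velocities and $\alpha\ne\pm\beta$. They do not cover radiation, and we make no claim about the other equations tabulated in [11].
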